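\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newenvironment{subproof}{\par\noindent\textit{Proof of Claim~\theclaim.~}}{\hfill$\triangleleft$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ER}{\ensuremath{\exists\mathbb{R}}}

\title{The Complexity of Drawing Trees on Few Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The line cover number $\rho^1_d(G)$ is the least number of lines in $\R^d$ that together contain a crossing-free straight-line drawing of the graph $G$. Chaplick, Fleszar, Lipp, Ravsky, Verbitsky, and Wolff proved that it is \ER-hard to compute for planar graphs, and they asked whether it can be computed efficiently for trees.

We show that trees are as hard as arbitrary graphs. The following results hold for both $d=2$ and $d=3$.
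\begin{itemize}
\item Deciding whether $\rho^1_d(T)\le k$ is \ER-complete for trees $T$. This remains true for trees of pathwidth~2 in which only one vertex has degree greater than~6.
\item On the positive side, the problem can be solved in $k^{O(k)}+O(n+m)$ time for every connected graph with $n$ vertices and $m$ edges. The previous bound was $k^{O(k^2)}+O(n+m)$.
\item Every real algebraic number is needed for the optimal drawings of some tree. Other trees have optimal drawings on the integer grid, but only on grids of doubly exponential size.
\end{itemize}
\end{abstract}

\section{Introduction}

A tree can be drawn with straight edges and without crossings in many ways. Suppose that we pay once for each line that carries an edge, however many edges lie on it. What does a given tree cost?

In this paper, a \emph{drawing} of a graph in $\R^d$ maps the vertices to distinct points and the edges to line segments, such that no edge passes through a vertex and no two edges cross. The \emph{line cover number} $\rho^1_d(G)$ is the least number of lines whose union contains a drawing of $G$ in $\R^d$. This measure of visual complexity was proposed by Durocher et al.~\cite{DMNW} and investigated by Chaplick et al.~\cite{few}, who observed that only $d=2$ and $d=3$ matter.

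In a second paper, Chaplick et al.~\cite{compl} established three facts about these parameters. The problem ``$\rho^1_d(G)\le k$?'' is complete for \ER, the class of problems that reduce in polynomial time to the existential theory of the reals~\cite{Schaefer}; recall that $\mathrm{NP}\subseteq\ER\subseteq\mathrm{PSPACE}$. The problem is fixed-parameter tractable with respect to $k$. Finally, there is a planar graph whose optimal drawings in $\R^2$ require an irrational coordinate. They left open whether an efficient algorithm exists for trees. To our knowledge, not even NP-hardness has been shown in this case.

There were reasons to expect an efficient algorithm. The closely related \emph{segment number} counts maximal straight paths instead of lines. It is \ER-hard in general~\cite{ORW}, but for a tree it is just half the number of vertices of odd degree~\cite{DESW}. Moreover, the hardness proofs for the line cover numbers, the segment number, and the planar slope number~\cite{Hoffmann} use graphs that contain a whole arrangement of pseudolines. The cycles of such a graph record which lines cross in which order, and a tree has no cycles.

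We answer the question and strengthen all three results.

\subparagraph*{The complexity of the line cover numbers of trees.}
In Section~\ref{s:hard}, we prove that both line cover numbers are \ER-complete for trees of pathwidth~2. Hence, the problem for trees is not in NP unless $\mathrm{NP}=\ER$, and bounding the treewidth or the pathwidth of the input does not help.

Our substitute for cycles is lack of space. We choose the degrees so that every crossing point of the $k$ lines is a vertex; this counting argument comes from~\cite{compl}. One vertex has very high degree, and a second count shows that the lines through it contain all crossing points. The arrangement is then a grid, which the tree has to tile. The tiling forces a comb in the tree to lie straight, and the degrees along the teeth of the comb spell out a system of equations.

Trees that are rigid in a given grid go back to Bhatt and Cosmadakis~\cite{BC}; in our setting, the grid itself has to be forced. The equations are expressed by von Staudt's classical constructions, as in the universality theorem of Mn\"ev~\cite{Mnev} and Shor~\cite{Shor}. To control the order of the irrelevant crossings, we squeeze these constructions into thin bundles. Similar devices were used by Cardinal and Hoffmann~\cite{CH} for point visibility graphs and by Hoffmann and Merckx~\cite{HM} for allowable sequences.

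\subparagraph*{Parameterized complexity.}
The algorithm in~\cite{compl} needs $k^{O(k^2)}+O(n+m)$ time. In Section~\ref{s:fpt}, we reduce the dependence on $k$ to $k^{O(k)}$ for connected graphs and to $2^{O(k^2)}$ in general. We enumerate arrangements, which have only $O(k)$ real parameters, and sweep each of them with a dynamic program of the kind known for cutwidth~\cite{GS}.

\subparagraph*{Realizability of optimal drawings.}
In Section~\ref{s:alg}, we show that for every real algebraic number $\alpha$ there is a tree whose optimal drawings all involve $\alpha$. In particular, optimal drawings of trees cannot always be constructed with ruler and compass.

\section{Computational Hardness for Trees}
\label{s:hard}

A \emph{normal system} is a list of equations in variables $x_1,\dots,x_n$, each of the form
\[
x_i+x_j=x_l\quad(1\le i\le j<l)\qquad\text{or}\qquad x_ix_j=x_l\quad(1<i\le j<l).
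\]
A \emph{solution} is a real vector that satisfies the equations as well as $1=x_1<x_2<\dots<x_n$. We reduce from the following problem.

\begin{theorem}[Shor~\cite{Shor}; see also~\cite{RG}]\label{thm:shor}
It is \ER-hard to decide whether a given normal system has a solution.
\end{theorem}

\begin{theorem}\label{thm:main}
For $d\in\{2,3\}$, given a tree $T$ and an integer $k$, the decision problem ``$\rho^1_d(T)\le k$?'' is \ER-complete. This holds even if $T$ has pathwidth at most~$2$ and all vertices of $T$ except one have degree $1$, $4$, or~$6$.
\end{theorem}

Fix a normal system $\Phi$ with $n$ variables and $m\ge1$ equations. Let $h=4m$ and $N=2h+1$. We first turn $\Phi$ into a wiring diagram and then turn the diagram into a tree.

\subparagraph*{The wiring diagram.}
The diagram has $N$ rows, numbered from top to bottom. Row $h+1$ is the \emph{central} row. A \emph{column} is a partition of the rows into \emph{blocks}, each of which is a single row or two consecutive rows. A column is \emph{trivial} if all its blocks are single rows. We think of $N$ wires running from left to right, one in each row; a block of two rows exchanges its two wires.

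At the left end, we group the wires from top to bottom into \emph{bundles} $m,m-1,\dots,-m$. Bundle $0$ consists of the central wire, and every other bundle consists of four wires. From left to right, the diagram has
\begin{enumerate}
\item $N$ trivial columns, called \emph{outer};
\item $N$ trivial columns, the \emph{arithmetic} columns $C_0,C_1,\dots,C_n,C_\infty$, and another $N$ trivial columns;
\item the \emph{closing} columns;
\item $N$ trivial columns, also called \emph{outer}.
\end{enumerate}
The columns in groups 2 and 3 are \emph{inner}. Let $M$ be the total number of columns.

In the arithmetic columns, bundle $g>0$ represents the $g$-th equation. Number its four rows, and the wires that start in them, by $1,2,3,4$ from the top. The following table lists the blocks of size two in these rows and the pairs of wires that they exchange.
\begin{center}
\begin{tabular}{ll|cccccc}
 & & $C_0$ & $C_1$ & $C_i$ & $C_j$ & $C_l$ & $C_\infty$\\ \hline
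$x_i+x_j=x_l$ & rows  & 23 &    & 12 & 34 & 23 & 12, 34\\
              & wires & 23 &    & 13 & 24 & 14 & 34, 12\\ \hline
$x_ix_j=x_l$  & rows  & 12 & 23 & 12 & 34 & 23 & 12\\
              & wires & 12 & 13 & 23 & 14 & 24 & 34
\end{tabular}
\end{center}
If $i=j$, the entries for $C_i$ and $C_j$ go into the same column; they use disjoint rows. In an addition, $C_i$ and $C_j$ may be $C_1$. Bundle $-g$ is the mirror image of bundle $g$, so every arithmetic column is symmetric about the central row. Any two wires of the same bundle are exchanged exactly once.

The closing columns exchange the wires of different bundles. For $-m\le b\le m$, let
\[
\beta_b=(8m)^{b+m+1}\qquad\text{and}\qquad \Lambda_b(\tau)=\beta_b-b\tau .
\]
For $b>b'$, the graphs of $\Lambda_b$ and $\Lambda_{b'}$ cross at $\tau_{b,b'}=(\beta_b-\beta_{b'})/(b-b')$. We have $2\beta_{b-1}<\tau_{b,b'}<\beta_b$, and $b\mapsto\beta_b$ is strictly convex. Hence, the numbers $\tau_{b,b'}$ are distinct and greater than~$2$. We process the pairs $b>b'$ in the order of increasing $\tau_{b,b'}$. When it is their turn, bundle $b$ lies directly above bundle $b'$. Its wires then move down through bundle $b'$ one after the other, the lowest first, with one exchange per column.

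Altogether, every two wires are exchanged exactly once. So there are $\binom N2$ blocks of size two, and the central wire ends in the central row.

\subparagraph*{The tree.}
We first define a tree $T_0$. Its vertices are an \emph{apex} $a$ and the blocks of the diagram, which we call \emph{nodes}. The \emph{weight} $w(v)\in\{1,2\}$ of a node $v$ is its number of rows. The edges are as follows.
\begin{itemize}
\item Let $s_j$ be the node of the $j$-th column that contains the wire of bundle~$0$. The nodes $s_1,\dots,s_M$ form a path, the \emph{spine}.
\item In every inner column, consecutive nodes are adjacent. The paths that hang from the spine in this way are the \emph{teeth}. The spine and the teeth form the \emph{comb}.
\item In every outer column, the $h$ nodes above the central row form a path, whose top end is adjacent to $a$. The $h$ nodes below the central row form a path, whose bottom end is adjacent to $a$. These paths are the \emph{spokes}.
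\item One more edge joins $s_M$ to the node directly below it.
\end{itemize}
We obtain $T$ from $T_0$ by attaching leaves until $a$ has degree $2M$ and every node $v$ has degree $2w(v)+2$. Finally, we set $k=M+N$.

The construction takes polynomial time. Consider the path that runs along the spine and then through a spoke to $a$. Removing it from $T$ leaves only caterpillars, so $T$ has pathwidth at most~$2$.

\begin{lemma}\label{lem:complete}
If $\Phi$ has a solution, then $T$ has a drawing in $\R^2$ on $k$ lines. If the solution is rational, the drawing can be chosen with rational coordinates.
\end{lemma}

\begin{proof}
Let $(x_1,\dots,x_n)$ be a solution. We first realize the wires by lines in a plane with coordinates $(\tau,y)$.

With each equation, we associate four affine functions of a variable $t$:
\[
(f_1,f_2,f_3,f_4)=
\begin{cases}
(x_i,\ 0,\ t,\ t-x_j) & \text{if } x_i+x_j=x_l,\\
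(1-t,\ 1-t/x_i,\ 0,\ 1-x_j) & \text{if } x_ix_j=x_l.
\end{cases}
\]
For $t<0$, we have $f_1>f_2>f_3>f_4$. The pairs of wires listed under $C_0$ correspond to functions that agree at $t=0$. Those listed under $C_r$ with $1\le r\le n$ agree at $t=x_r$, and those listed under $C_\infty$ have equal slopes.

We replace each function $f(t)=\mu t+\nu$ by $F(\tau)=\mu\tau+\nu(1-\tau)$. Then $F(t/(t+1))=f(t)/(t+1)$ and $F(1)=\mu$. So the $g$-th equation yields functions $F_{g,1},\dots,F_{g,4}$ whose graphs cross as the wires of bundle $g$ do. Here $C_0$, $C_r$, and $C_\infty$ are located at $\tau=0$, $\tau=x_r/(x_r+1)$, and $\tau=1$, respectively.

Set $F_{-g,p}=-F_{g,p}$ and $F_{0,1}=0$. For a small $\varepsilon>0$, let $\varepsilon_b=\varepsilon^{m+1-b}$, and represent the wires of bundle $b$ by the lines
\[
y=\Lambda_b(\tau)+\varepsilon_bF_{b,p}(\tau).
\]
For $\tau\le2$, the bundles are disjoint and lie in the order $m,\dots,-m$. For $b>b'$, we have $\varepsilon_{b'}\le\varepsilon\varepsilon_b$. Hence, line $p$ of bundle $b$ crosses each line of bundle $b'$ at an abscissa
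\[
\tau_{b,b'}+\frac{\varepsilon_bF_{b,p}(\tau_{b,b'})}{b-b'}+O(\varepsilon\varepsilon_b).
\]
The values $F_{b,p}(\tau_{b,b'})$ are distinct for different $p$ because $\tau_{b,b'}>1$. So the lines of bundle $b$ pass through bundle $b'$ one at a time, the lowest first, exactly as in the closing columns.

We now represent each inner column by a vertical line. For the arithmetic and the closing columns, we use the abscissas found above. For the trivial inner columns, we use arbitrary abscissas in $(-1,0)$ and in $(1,2)$. Then we translate the picture downwards until, on all these vertical lines, the $N$ wires lie below the axis $y=0$.

The wire of bundle $0$ is horizontal, $h$ wires have positive slope, and $h$ wires have negative slope. Far enough to the left and to the right, exactly $h$ wires are therefore above the axis, and the horizontal wire is the next one. There we place the vertical lines for the outer columns.

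Every node is now a point on a vertical line. Draw the edges of $T_0-a$ as segments, and draw the edges at $a$ as vertical rays pointing away from the spine. None of these segments and rays meets the axis or passes through a node. Now apply the projective map
\[
(\tau,y)\mapsto(\tau/y,\ 1/y),
\]
and place $a$ at the origin. The segments are mapped to segments, and the rays become segments that end at the origin. We obtain a drawing of $T_0$ on $M+N=k$ lines, any two of which meet in a vertex of $T_0$.

The apex lies on $M$ of the lines, and a node $v$ lies on $w(v)+1$ of them. So at each vertex of $T_0$, the number of unused directions along the lines equals its number of leaves in $T$. We draw the leaves as short segments in these directions. If the solution is rational, all choices in the proof can be made rational.
\end{proof}

\begin{lemma}\label{lem:sound}
Suppose that a drawing of $T$ in $\R^3$ is covered by a set $\mathcal L$ of at most $k$ lines. Then $|\mathcal L|=k$, and $\Phi$ has a solution. In this solution, each of $x_2,\dots,x_n$ is the cross ratio of four coplanar lines, each of which joins the apex to another vertex of the drawing.
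\end{lemma}

\begin{proof}
We call a line of $\mathcal L$ \emph{radial} if it contains $a$, and a \emph{transversal} otherwise.

\begin{claim}\label{cl:count}
There are exactly $M$ radial lines and $N$ transversals. They lie in a common plane, and every two of them meet in a vertex of $T_0$. Every node $v$ lies on one radial line and on exactly $w(v)$ transversals.
\end{claim}

\begin{subproof}
A line contains at most two of the edges incident to a given vertex. So $a$ lies on at least $M$ lines, and a node $v$ lies on at least $w(v)+1$ lines. The weights sum to $MN$, and $\binom N2$ nodes have weight~$2$. Two lines share at most one point, which gives
\[
\binom{|\mathcal L|}{2}\ \ge\ \binom M2+\sum_v\binom{w(v)+1}{2}
=\binom M2+MN+\binom N2=\binom k2 .
\]
Thus equality holds. This means that $|\mathcal L|=k$, that $a$ lies on exactly $M$ lines and each node $v$ on exactly $w(v)+1$, and that every two lines meet in a vertex of $T_0$.

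The plane spanned by $a$ and one transversal contains all radial lines. Every transversal meets two radial lines in distinct points, so it lies in this plane, too.

There are $MN$ pairs of a radial line and a transversal, and each pair meets in a node. A node $v$ accounts for $w(v)$ such pairs if it lies on a radial line, and for none otherwise. Since the weights sum to $MN$, every node lies on a radial line.
\end{subproof}

We identify the plane with $\R^2$, with $a$ at the origin. Let $e_j$, $j\in\mathbb Z$, be the unit vectors along the radial lines in rotational order, so that $e_{j+M}=-e_j$. Every transversal has an equation $\phi(z)=1$ for a linear form $\phi$, and it meets the line $\R e_j$ in the node $e_j/\phi(e_j)$.

Consider the grid of \emph{cells} $(j,r)\in\mathbb Z\times\{1,\dots,N\}$, where $j$ is the column and $r$ is the row. Let $y$ be the $r$-th largest of the $N$ numbers $\phi(e_j)$, counted with multiplicity. We say that the cell $(j,r)$ \emph{belongs} to the node $e_j/y$. A node $v$ on $\R e_j$ owns $w(v)$ consecutive cells of column $j$; we call them a \emph{tile} of $v$. The cells $(j,r)$ and $(j+M,N+1-r)$ belong to the same node. Two tiles \emph{touch} if they contain cells that are horizontal or vertical neighbors.

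Let a unit vector $e$ turn from $e_j$ to $e_{j+1}$. All crossing points of transversals lie on radial lines, so the order of the numbers $\phi(e)$ does not change strictly between $e_j$ and $e_{j+1}$. When $e$ passes $e_j$, two transversals are exchanged if and only if they cross on $\R e_j$, that is, in a tile of two cells.

\begin{claim}\label{cl:touch}
If two nodes $u$ and $v$ are adjacent, then every tile of $u$ touches a tile of $v$. If $u$ is adjacent to $a$, then every tile of $u$ contains a cell in row $1$ or row $N$.
\end{claim}

\begin{subproof}
Consider the tile of $u$ in column $j$. Recall that no edge passes through a vertex.

If the edge $uv$ lies on $\R e_j$, then $u$ and $v$ are on the same side of the origin, with no node between them. So their tiles are consecutive in column $j$. Similarly, a neighbor of $a$ is the node closest to the origin on its side, so it has the largest or the smallest value $y$.

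If $uv$ lies on a transversal $\phi$, then its interior meets no radial line. So $v$ lies on $\R e_{j'}$ with $j'=j\pm1$. Let $r$ be the rank of $\phi(e)$ for $e$ strictly between $e_j$ and $e_{j'}$. By continuity, $(j,r)$ belongs to $u$ and $(j',r)$ belongs to $v$.
\end{subproof}

Since the comb is a tree, Claim~\ref{cl:touch} allows us to choose one tile for each of its nodes such that adjacent nodes get touching tiles. From now on, we identify the nodes of the comb with the chosen tiles. Let $J=\{N+1,\dots,3N+n+2\}$ be the set of indices of the columns in group~2 of the diagram.

\begin{claim}\label{cl:spine}
After shifting and possibly reversing the numbering of the vectors $e_j$, the node $s_j$ lies in column $j$ for all $1\le j\le M$. For $j\le\max J$, it consists of the central cell $(j,h+1)$.
\end{claim}

\begin{subproof}
A spoke consists of $h$ nodes of weight $1$, and by Claim~\ref{cl:touch} it starts in row $1$ or row $N$. Hence, it cannot reach the central row, and every central cell belongs to a node of the comb. In particular, the comb has a node on each of the $M$ radial lines. So two of its nodes lie in columns that differ by at least $M-1$. The path between them has at least $M-1$ edges.

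Each tooth has at most $N-1$ nodes and is attached to some $s_j$ with $N+1\le j\le M-N$. Therefore, a path in the comb with an end in a tooth has at most $M-2$ edges. The only path with at least $M-1$ edges is the whole spine. It follows that the spine advances by one column in every step, always in the same direction. This proves the first statement.

The nodes of the teeth now lie in the columns $2,\dots,M-1$. So $s_1$ is the only node of the comb on $\R e_1$, and it owns the central cell. For $j\le\max J$, the node $s_j$ has weight $1$, so all these nodes lie in the same row.
\end{subproof}

Let $j\in J$. The node $s_j$ has two teeth, each of total weight $h$. The cells to the left and to the right of $s_j$ belong to $s_{j-1}$ and $s_{j+1}$. Hence, one tooth starts in the cell directly above $s_j$ and the other one in the cell directly below. We call the former the \emph{upper} tooth. We say that it is \emph{straight up to height $\delta$} if the $\delta$ cells directly above $s_j$ are covered by an initial part of this tooth, in its natural order.

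\begin{claim}\label{cl:teeth}
Let $1\le\delta\le h$, and suppose that $j-\delta+1$ and $j+\delta-1$ belong to $J$. Then the upper tooth of $s_j$ is straight up to height $\delta$.
\end{claim}

\begin{subproof}
We have just seen this for $\delta=1$. For $\delta>1$, by induction, the upper teeth of $s_{j-1}$, $s_j$, and $s_{j+1}$ are straight up to height $\delta-1$. Let $v$ be the node that covers the cell at height $\delta-1$ above $s_j$. If $v$ also covers the cell at height $\delta$, we are done.

Otherwise, the tooth up to and including $v$ has weight $\delta-1<h$. So $v$ has a successor $v'$ on the tooth, and $v'$ touches $v$. The cells to the left and to the right of $v$ belong to the two neighboring teeth. The cell below $v$ belongs to the predecessor of $v$. Hence, $v'$ covers the cell at height $\delta$.
\end{subproof}

On both sides of the arithmetic columns, $J$ contains $N>h$ further columns. So Claim~\ref{cl:teeth} applies to every arithmetic column with $\delta=h$. The two teeth of such a column have the same sequence of weights, and it does not matter which of them is the upper one. We conclude that, in the arithmetic columns, the tiles in rows $1,\dots,h$ are exactly the blocks of the wiring diagram. Thus, for every equation of $\Phi$, there are four transversals $\phi_1,\dots,\phi_4$ that cross on the radial lines of the columns listed in the table.

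The vectors $e_j$ of the columns $C_0,C_1,\dots,C_n,C_\infty$ turn monotonically by a total angle less than $\pi$. So there is a basis of the plane in which they are positive multiples of
\[
(0,1),\ (x_1,1),\ \dots,\ (x_n,1),\ (1,0),\qquad\text{where } 1=x_1<\dots<x_n .
\]
For $r\ge 2$, the number $x_r$ is the cross ratio of the radial lines of $C_\infty$, $C_0$, $C_1$, and $C_r$.

\begin{claim}
The vector $(x_1,\dots,x_n)$ satisfies all equations of $\Phi$.
\end{claim}

\begin{subproof}
Consider one equation and its four transversals. In the new basis, let $f_p(t)=\phi_p(t,1)$. These are four distinct affine functions. A crossing in $C_0$ means that two of them agree at $t=0$, a crossing in $C_r$ means that they agree at $t=x_r$, and a crossing in $C_\infty$ means that they have the same slope. These conditions are preserved if we subtract the same affine function from all four, or if we multiply all four by a nonzero constant.

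For an addition, we may assume that $f_2=0$ and, by the crossing $23$, that $f_3=t$. The crossings $12$ and $13$ give $f_1=x_i$. The crossings $34$ and $24$ give $f_4=t-x_j$. Now the crossing $14$ says that $x_i=x_l-x_j$.

For a multiplication, we may assume that $f_3=0$ and, by the crossing $13$, that $f_1=1-t$. The crossings $12$ and $23$ give $f_2=1-t/x_i$. The crossings $34$ and $14$ give $f_4=1-x_j$. Now the crossing $24$ says that $x_l/x_i=x_j$.
\end{subproof}

This completes the proof of the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Membership in \ER\ was shown for all graphs in~\cite{compl}. If $\Phi$ has a solution, then $\rho^1_3(T)\le\rho^1_2(T)\le k$ by Lemma~\ref{lem:complete}. If it has none, then $\rho^1_2(T)\ge\rho^1_3(T)>k$ by Lemma~\ref{lem:sound}. So hardness follows from Theorem~\ref{thm:shor}.
\end{proof}

\section{A Faster Fixed-Parameter Algorithm}
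\label{s:fpt}

Theorem~\ref{thm:main} shows that restricting the structure of the graph is of little use, which leaves $k$ as the natural parameter. In this section, $n$ and $m$ denote the numbers of vertices and edges of the input graph. We use the following tool.

\begin{theorem}[Renegar~\cite{Renegar}; see also {\cite[Chapter~13]{BPR}}]\label{thm:signs}
Given $s$ polynomials in $r$ variables, of degree at most $D\ge2$ and with integer coefficients of at most $L$ bits, one can list all sign vectors that they attain on $\R^r$ in time $L^{O(1)}(sD)^{O(r)}$.
\end{theorem}

\begin{theorem}\label{thm:fpt}
For $d\in\{2,3\}$, given a graph $G$ and an integer $k\ge2$, the decision problem ``$\rho^1_d(G)\le k$?'' can be solved in $2^ck^{O(k)}+O(n+m)$ time, where $c$ is the number of components of $G$ that are not paths. In particular, $k^{O(k)}+O(n+m)$ time suffices for connected graphs, and $2^{O(k^2)}+O(n+m)$ time suffices for all graphs.
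\end{theorem}

\begin{proof}
A component that is not a path has a vertex on at least two of the covering lines. So we can reject if $c>\binom k2$, and it suffices to prove the first bound.

We start with the linear-time kernelization from~\cite[Section~3]{compl}. It deletes the components that are paths and shortens long paths of degree-2 vertices. It either recognizes a no-instance or returns an equivalent graph with $O(k^4)$ vertices and edges. We may therefore assume that $G$ has this size and at most $c$ components.

\subparagraph*{Enumerating arrangements.}
Consider a drawing of $G$ on $k$ distinct lines. In a generic coordinate system, the $i$-th line is $\{(t,a_it+b_i):t\in\R\}$ with $a_i,b_i\in\R^{d-1}$, and any two distinct points that are vertices or crossing points have different first coordinates. We call the first coordinate \emph{time}. The \emph{schedule} of the arrangement is the sequence $X_1,\dots,X_q$, where $X_i$ is the set of indices of the lines through the $i$-th crossing point in order of time.

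For $i<j$, let
\[
A_{ij}=|a_i-a_j|^2,\qquad B_{ij}=|b_i-b_j|^2,\qquad E_{ij}=\langle a_i-a_j,\,b_i-b_j\rangle .
\]
Lines $i$ and $j$ coincide if and only if $A_{ij}=B_{ij}=0$. They cross if and only if $A_{ij}>0$ and $A_{ij}B_{ij}=E_{ij}^2$, and then they cross at time $-E_{ij}/A_{ij}$. Two crossings on the same line are at the same point if and only if they have the same time.

Hence, the signs of $O(k^4)$ polynomials of degree at most $4$ in at most $4k$ variables determine the schedule. They also tell us whether the lines are distinct and whether distinct crossing points have distinct times. By Theorem~\ref{thm:signs}, we can list all schedules of such arrangements in $k^{O(k)}$ time.

\subparagraph*{Sweeping an arrangement.}
Fix a schedule. A \emph{state} is a triple $(i,S,\lambda)$. Here $i\in\{0,\dots,q\}$ is the number of crossing points passed so far, and $S\subseteq V(G)$ is the set of vertices placed so far. The map $\lambda$ injectively assigns a line to each edge with exactly one end in $S$; we say that the line \emph{carries} the edge.

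Let $v\notin S$, and let $X$ be a set of lines. We can \emph{place $v$ on $X$} if the edges carried by the lines in $X$ are exactly the edges between $S$ and $v$. To do so, we release these edges, assign the other edges incident to $v$ injectively to lines in $X$, and add $v$ to $S$. There are three kinds of transitions:
\begin{enumerate}
\item place a vertex on a set that consists of one line;
\item place a vertex on $X_{i+1}$ and increase $i$ by one;
\item increase $i$ by one, provided that at most one line in $X_{i+1}$ carries an edge.
\end{enumerate}

Sweeping a drawing in order of time gives a sequence of transitions from $(0,\emptyset,\emptyset)$ to $(q,V(G),\emptyset)$. Conversely, take such a sequence and any arrangement with the given schedule. Put the vertices of the second kind of transition on their crossing points. Put those of the first kind on their lines, at increasing times between the appropriate crossing times.

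Each edge is then a segment of the line that carried it. Edges on the same line do not overlap because $\lambda$ is injective. The rule for placing a vertex ensures that no edge passes through it. The third rule ensures that no two edges meet in a crossing point without a vertex. So we obtain a drawing of $G$.

\subparagraph*{Running time.}
To specify a state, we give $i$ and, for each line, the edge that it carries (if any) together with the end of this edge that lies in $S$. This determines $S$ within every component that contains a carried edge. Every other component is contained in $S$ or disjoint from it. So there are at most
\[
(q+1)\,(2|E(G)|+1)^k\,2^c=2^ck^{O(k)}
\]
states, each with $k^{O(k)}$ transitions. A graph search for each of the $k^{O(k)}$ schedules gives the claimed bound.
\end{proof}

\section{Algebraic (Non-)Realizability of Optimal Drawings}
\label{s:alg}

A drawing of $T$ in $\R^d$ is \emph{optimal} if it is covered by $\rho^1_d(T)$ lines. Lemma~\ref{lem:sound} recovers a solution of $\Phi$ from an optimal drawing. This lets us transfer the arithmetic of normal systems to trees.

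\begin{theorem}\label{thm:alg}
Let $d\in\{2,3\}$.
\begin{enumerate}
\item For every real algebraic number $\alpha$, there is a tree such that, in each of its optimal drawings in $\R^d$, the coordinates of the vertices generate a field that contains $\alpha$.
\item For infinitely many $\nu$, there is a tree with $\nu$ vertices that has an optimal drawing in $\mathbb Z^d$, but every such drawing has a coordinate of absolute value $2^{2^{\Omega(\nu^{1/3})}}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Phi$ be a solvable normal system, and let $T$ and $k$ be as in Section~\ref{s:hard}. By Lemmas~\ref{lem:complete} and~\ref{lem:sound}, we have $\rho^1_d(T)=k$, and every optimal drawing yields a solution that consists of cross ratios. Each of them has the form
\begin{equation}\label{eq:cr}
\frac{\det(z_1,z_2)\,\det(z_3,z_4)}{\det(z_1,z_4)\,\det(z_3,z_2)},
\end{equation}
where $z_1,\dots,z_4$ are vectors from the apex to other vertices. For $d=3$, we first drop a coordinate such that the projection is injective on the plane of the drawing.

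For the first statement, we may assume that $\alpha>1$, since we can add an integer. Let $P\ne0$ be an integer polynomial with $P(\alpha)=0$. Write $P=P^+-P^-$, where $P^+$ and $P^-$ have nonnegative integer coefficients. Choose positive integers $q$, $q'$, and $r$ such that $\alpha$ is the only root of $P$ in the open interval $(q/r,q'/r)$.

Starting from $1$ and $\alpha$, compute $P^+(\alpha)$, $P^-(\alpha)$, $q$, $q'$, and $r\alpha$ by additions and multiplications, never multiplying by~$1$. Introduce one variable for each distinct number that occurs, in increasing order, and record each step as an equation. This gives a solvable normal system.

Consider any solution, and let $x$ be the value of the variable that stands for $\alpha$. The numbers $P^+(\alpha)$ and $P^-(\alpha)$ share a variable, so $P(x)=0$. The order of the variables gives $q<rx<q'$. Hence $x=\alpha$, and by~\eqref{eq:cr} this number lies in the field generated by the coordinates.

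For the second statement, take the equations $x_1+x_1=x_2$ and $x_ix_i=x_{i+1}$ for $2\le i\le m$. The unique solution is rational and has $x_{m+1}=2^{2^{m-1}}$. The tree has $\nu=O(MN)=O(m^3)$ vertices. By Lemma~\ref{lem:complete} and scaling, it has an optimal drawing with integer coordinates. If all coordinates of such a drawing have absolute value at most $R$, then~\eqref{eq:cr} gives $2^{2^{m-1}}\le(8R^2)^2$.
\end{proof}

\section{Conclusion and Open Problems}

We have shown that the line cover numbers in 2D and 3D are \ER-complete already for trees of pathwidth~2 (Theorem~\ref{thm:main}), and that optimal drawings of trees can require any real algebraic number (Theorem~\ref{thm:alg}). For connected graphs, the running time can be kept to $k^{O(k)}+O(n+m)$ (Theorem~\ref{thm:fpt}). Is $2^{O(k)}n^{O(1)}$ time possible?

Our trees have one vertex of large degree, and the proof depends on it. Does the problem remain hard for trees of bounded degree? It is also open for caterpillars and for forests of stars. For stars, the question is whether some arrangement of $k$ lines has points of at least the prescribed multiplicities.

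Finally, the counting argument in Claim~\ref{cl:count} breaks down as soon as one additional line is allowed. Our results therefore do not settle the question from~\cite{compl} of how well the line cover numbers can be approximated. Is there a constant-factor approximation for trees?

\end{document}
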